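\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\bP{\mathbb P}\def\bV{\mathbb V}\def\bB{\mathbb B}
\def\cS{\mathcal S}\def\cK{\mathcal K}\def\cD{\mathcal D}\def\cT{\mathcal T}
\def\rme{\mathrm e}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}

\title{Second-order large deviations at the origin\\ of random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk in a uniformly elliptic i.i.d.\ environment on $\Z^d$ is at the origin at an even time $N$ with probability $\exp(-NI(0)-o(N))$. We determine the order of the $o(N)$ term in dimensions $d\ge2$, quenched and annealed, for large classes of non-nestling and marginally nestling laws. For a finitely supported law satisfying a non-degeneracy condition, the answer depends only on the dimension $k$ of a face of a polytope of tilted drifts. The annealed term has order $N^{(d-k)/(d-k+2)}(\log N)^{2k/(d-k+2)}$ and, for $k<d$, the quenched term has order $N((\log\log N)^k/\log N)^{2/(d-k)}$. We construct traps realizing these orders. When $0<k<d$, the strategy of waiting in a periodic ball has vanishing conditional probability, although it gives the right exponential rate. When the optimal jump law is an isolated atom we also find the exact constants.
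\end{abstract}

\section{Introduction}

Large deviation principles for random walk in random environment (RWRE) are due to Greven and den Hollander \cite{GdH94} and Comets, Gantert and Zeitouni \cite{CGZ00} in dimension one, and to Zerner \cite{Z98} and Varadhan \cite{V03} in higher dimensions. For uniformly elliptic i.i.d.\ environments, the quenched and annealed rate functions have a common value $I(0)$ at the origin, which Varadhan computed. Drewitz, Ram\'irez, Saglietti and Zheng \cite{DRSZ24} asked how the walk achieves this rate. In the non-nestling and marginally nestling cases they found, for each $\varepsilon>0$, a periodic environment whose rate at the origin is within $\varepsilon$ of $I(0)$. They then showed that waiting in a nearly periodic ball of radius $\delta(\log N)^{1/d}$ has exponential cost at most $I(0)+\varepsilon$.

Many strategies share the same exponential rate, and only the next term can tell them apart. In this article we identify that term and a strategy that realizes it. The main object is the convex function that is minimized in Varadhan's formula. Let $\Theta_s$ be the set where it is within $1/s$ of its minimum. We build a trap of lifetime $t$ whose shape is the Minkowski integral $\int_1^t\Theta_s\,ds$. We then prove that every trap of lifetime $t$ needs about as much atypical volume as this one: up to a power of $\log t$ in general, and up to a constant when the convex hull of the support is subanalytic. For a finitely supported law, the trap has width $\log t$ in $k$ directions, where drifts confine the walk, and length $\sqrt t$ in the other $d-k$ directions, where it diffuses.

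We now describe the closest earlier results. In dimension one, Gantert and Peterson \cite{GP11} found a quenched correction $CN/(\log N)^2$, with explicit $C$, for classes of marginally nestling and non-nestling laws. In higher dimensions, Sznitman \cite{S99,S00} obtained the scales $N^{d/(d+2)}$ and $N/(\log N)^{2/d}$ for slowdowns of walks that are neutral or biased to the right. That setting corresponds to $I(0)=0$ and $k=0$ below, and the orders we obtain there are not new. To our knowledge, the idea of thin traps for marginally nestling walks also goes back to \cite{S00}. For slowdowns of ballistic nestling walks, which our upper bounds do not cover, see \cite{S00,B12}. We know of no earlier determination of the second-order term when $d\ge2$ and $I(0)>0$.

Several of our tools are borrowed. The exponential tilt is used in \cite{V03,GP11,DRSZ24}. It turns the question into a survival problem like those of Donsker and Varadhan \cite{DV79} and Antal \cite{A95}, and the passage from eigenvalue tails to survival probabilities is standard \cite{F09}. Our operator is not self-adjoint, so we need a substitute for the Faber--Krahn inequality (compare \cite{HNR06} for the Laplacian with bounded drift). We obtain it by applying the contact set method of Alexandrov, Bakelman and Pucci, used on lattices in \cite{L82,KT90}, to the logarithm of the principal eigenfunction.

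Section~\ref{sec:results} contains the notation and the results. In Section~\ref{sec:traps} we study traps in deterministic environments, and in Section~\ref{sec:proofs} we prove the theorems.

\section{Notation and results}\label{sec:results}

Write $|\cdot|$ for the Euclidean norm and $\bB$ for its closed unit ball in $\R^d$. Let $\bV=\{\pm e_1,\dots,\pm e_d\}$. Under $\bP$, the environment $\omega=(\omega(x))_{x\in\Z^d}$ consists of i.i.d.\ probability vectors on $\bV$ with law $\mu$. Let $\cS$ be the support of $\mu$ and $\cK$ its convex hull. We always assume uniform ellipticity: $p(e)\ge\kappa>0$ for all $p\in\cS$ and $e\in\bV$. Under the quenched law $P_{0,\omega}$, the walk $(X_n)$ starts at $0$ and jumps from $x$ to $x+e$ with probability $\omega(x,e)$. The annealed law is $P_0=\int P_{0,\omega}\,d\bP$.

The time $N$ is always even. The constants $c,C>0$ depend only on $d$ and $\mu$ and may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$ for all large values of the argument.

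Let $\Lambda_p(\theta)=\log\sum_e p(e)\rme^{\ip\theta e}$. Varadhan's formula \cite{V03} is
\[
I(0)=-\min_{\theta\in\R^d}\max_{p\in\cS}\Lambda_p(\theta).
\]
We study the remainders
\[
R_q(N)=-\log P_{0,\omega}(X_N=0)-NI(0),\qquad R_a(N)=-\log P_0(X_N=0)-NI(0).
\]
The function $\max_p\Lambda_p$ is coercive and strictly convex, so it has a unique minimizer $\theta_*$. For $t\ge1$ put
\[
h_p(\xi)=\Lambda_p(\theta_*+\xi)+I(0),\qquad H=\max_{p\in\cS}h_p,\qquad \Theta_t=\{\xi:H(\xi)\le1/t\}.
\]
Thus $H\ge H(0)=0$. The subdifferential of $H$ at $0$ is
\[
\cD=\operatorname{conv}\{\nabla h_p(0):p\in\cS,\ h_p(0)=0\},
\]
and it contains $0$. Define
\[
E=\{v\in\R^d:\pm\varepsilon v\in\cD\text{ for some }\varepsilon>0\},\qquad k=\dim E.
\]
So $k$ is the dimension of the smallest face of $\cD$ containing $0$. Our upper bounds on return probabilities use the following non-degeneracy condition, discussed in Remark~\ref{rem:H0}.
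\begin{itemize}
\item[(H0)] Either $h_p(0)<0$ for some $p\in\cS$, or $0$ is not in the relative interior of $\cD$.
\end{itemize}
We obtain matching bounds for two classes of laws.
\begin{itemize}
\item[(H1)] $\cK$ is a polytope whose vertices are atoms of $\mu$. In this case set $m=k$.
\item[(H2)] $\cK$ is subanalytic, and there is $a>0$ with the following two properties. For all small $r$, we have $\mu\{p':|p'-p|_\infty\le r\}\ge r^{1/a}$ for every extreme point $p$ of $\cK$. For every affine $f$ that is nonnegative and not identically zero on $\cS$, we have $\mu(f\le r)=O(r^a)$ as $r\to0$. In this case set $m=k+1$.
\end{itemize}
Every finitely supported law satisfies (H1). A law with density bounded above and below on a compact convex semialgebraic set of positive dimension satisfies (H2). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Assume (H0) and one of (H1), (H2). Then $\vol(\Theta_t)\asymp t^{\alpha-d}$ for a rational $\alpha\in[0,(d-k)/2]$, which is positive if $k<d$. Under (H1), $\alpha=(d-k)/2$. Moreover, the following hold.
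\begin{itemize}
\item[(i)] $R_a(N)\asymp N^{\alpha/(1+\alpha)}(\log N)^{m/(1+\alpha)}$.
\item[(ii)] $\bP$-almost surely,
\[
R_q(N)\asymp N\Big(\frac{(\log\log N)^m}{\log N}\Big)^{1/\alpha}\ \text{ if }k<d,\qquad
\log\frac N{R_q(N)}\asymp(\log N)^{1/m}\ \text{ if }k=d.
\]
\item[(iii)] For every $\varepsilon>0$ there are $\gamma>0$ and translation covariant random sets $\cT_N(\omega)\subseteq\Z^d$, with $\bP(0\in\cT_N)\le N^{-\gamma}$ for large $N$, such that $\bP$-almost surely
\[
P_{0,\omega}\big(\#\{n<N:X_n\notin\cT_N\}\ge\varepsilon N\,\big|\,X_N=0\big)\longrightarrow0.
\]
Whether $x\in\cT_N$ depends only on the environment within distance $N^{o(1)}$ of $x$.
\item[(iv)] Let $0<k<d$, $\delta>0$ and $n=\lfloor N/\log N\rfloor$. Let $F_{N,\delta}$ be the event that $X_{N-n}=X_n$ and $|X_j-X_n|_1\le\delta(\log N)^{1/d}$ for $n\le j\le N-n$. Then $\bP$-almost surely
\[
P_{0,\omega}(F_{N,\delta}\mid X_N=0)\longrightarrow0.
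\]
\end{itemize}
\end{theorem}

We deduce this from bounds that need no regularity of $\mu$. Let $T_t=\int_1^t\Theta_s\,ds$, that is, the convex body with support function $v\mapsto\int_1^t\max_{\xi\in\Theta_s}\ip\xi v\,ds$. Set
\[
U_t=(-5T_t)\cap\Z^d,\qquad \cS_t=\{p\in\cS:h_p\ge-t^{-3/4}\text{ on }\Theta_t\},
\]
and, with the supremum taken over the extreme points of $\cK$,
\begin{align*}
\Psi_+(t)&=\vol(T_t),&\Phi_+(t)&=\Psi_+(t)\Big(1+\sup_p\big|\log\mu\{p':|p'-p|_\infty\le1/t\}\big|\Big),\\
\Psi_-(t)&=\vol\big(t\Theta_t+(\log t)\bB\big),&\Phi_-(t)&=\Psi_-(t)\,|\log\mu(\cS_t)|.
\end{align*}
By compactness of $\cS$, the quantity $\Phi_+(t)$ is finite.

In Proposition~\ref{prop:trap} we construct an explicit environment $\sigma_t$ with values in $\cS$. Let $G_{t,z}$ be the event that $|\omega(z+x)-\sigma_t(x)|_\infty\le1/t$ for all $x\in U_t$. Let $A_{N,t}$ be the event that $X_N=0$ and that, for some $z$ with $|z|_1\le\sqrt N$ for which $G_{t,z}$ holds, the walk stays in $z+U_t$ during the time interval $[2\sqrt N,N-2\sqrt N]$.

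\begin{theorem}\label{thm:general}
Let $d\ge1$. There are positive constants $t_0,c_0,C_0$ such that the following hold. In (ii) and (iii), $t=t_N$ is any deterministic sequence with $t_0\le t_N\le N$, and $N$ is large.
\begin{itemize}
\item[(i)] For every large $L$ there is an $\cS$-valued environment, $L$-periodic in each coordinate, whose rate function $I_L$ satisfies $0\le I_L(0)-I(0)\le CL^{-2}$. If $k=d$, the last bound can be replaced by $\rme^{-cL}$.
\item[(ii)] $R_a(N)\le C(N/t+\Phi_+(t))$. If $\Phi_+(t)\le c_0\log N$, then $\bP$-almost surely, eventually,
\[
P_{0,\omega}(A_{N,t})\ge\exp\big(-NI(0)-CN/t\big).
\]
\item[(iii)] Assume $d\ge2$ and (H0). Then $\rme^{-R_a(N)}\le\rme^{-N/t}+(2N+1)^d\rme^{-c\Phi_-(t)}$. If $\Phi_-(t)\ge C_0\log N$, then $\bP$-almost surely, eventually, $R_q(N)\ge N/t$.
\end{itemize}
\end{theorem}

In one case we also identify the constants. Let $\lambda_d$ be the principal Dirichlet eigenvalue of $-\Delta$ in a Euclidean ball of volume one.

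\begin{theorem}\label{thm:const}
Let $d\ge2$. Suppose that $\mu(\{p_*\})=\rme^{-\nu}\in(0,1)$ and $\sup_{p\in\cS\setminus\{p_*\}}h_p(0)<0$. Put $\chi=\lambda_d\,\rme^{I(0)}\prod_{e\in\bV}p_*(e)^{1/(2d)}$. Then
\[
R_q(N)\sim\chi N\Big(\frac{\nu}{d\log N}\Big)^{2/d}\quad\bP\text{-a.s.},\qquad
R_a(N)\sim\frac{d+2}2\,\nu^{2/(d+2)}\Big(\frac{2\chi N}d\Big)^{d/(d+2)}.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:general}(i) is a quantitative form of \cite[Theorem 2.1(ii)]{DRSZ24}. In Theorem~\ref{thm:general}(ii) one can always let $t_N\to\infty$. For every law, this gives a single sequence of events with rate exactly $I(0)$, where \cite[Theorem 2.1(iii)]{DRSZ24} has an error $\varepsilon$. Under the hypotheses of Theorem~\ref{thm:main}, these events realize the second-order term in part (ii) of that theorem. The events of \cite{DRSZ24} are contained in $F_{N,\delta}$, whatever the period.
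\end{remark}

\begin{remark}\label{rem:H0}
For a non-nestling law, that is, when $\theta_*\ne0$, condition (H0) holds as soon as $\cS$ does not lie in a hyperplane of the simplex. When $\theta_*=0$, it says that $0$ is on the relative boundary of the convex hull of the local drifts. So (H0) excludes exactly the laws that are nestling in the relative sense, and the laws that become so after tilting by $\theta_*$ with a normalization that is the same at all sites. Some such condition is needed, since a deterministic environment satisfies (H1) and has $R_a(N)\asymp\log N$.
\end{remark}

\begin{remark}
Let $d=2$ and list the jumps in the order $e_1,-e_1,e_2,-e_2$. Let $\cS$ consist of $\frac1{10}(4,1,4,1)$, $\frac1{10}(4,1,1,4)$ and $\frac1{10}(7,1,1,1)$. Then $\theta_*=(-\log2,0)$, $I(0)=\log\frac{10}9$ and $\cD=\{0\}\times[-\frac13,\frac13]$. Hence $k=1$, and
\[
R_a(N)\asymp N^{1/3}(\log N)^{2/3},\qquad R_q(N)\asymp N(\log\log N/\log N)^2.
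\]
\end{remark}

\section{Traps in deterministic environments}\label{sec:traps}

All environments in this section take values in $\cS$. Put
\[
q_p(e)=p(e)\rme^{\ip{\theta_*}e+I(0)},\qquad Q_\omega(x,x+e)=q_{\omega(x)}(e).
\]
Then $\sum_eq_p(e)\rme^{\ip\xi e}=\rme^{h_p(\xi)}$. In particular, $Q_\omega$ is the kernel of a killed random walk. The $P_{0,\omega}$-probability of a closed path of length $N$ is $\rme^{-NI(0)}$ times its $Q_\omega$-weight, so
\begin{equation}\label{eq:tilt}
\rme^{-R_q(N)}=Q_\omega^N(0,0)\le1.
\end{equation}

Each $h_p$ is $1$-Lipschitz and has Hessian at most the identity. On bounded sets the Hessian is bounded below, uniformly in $p\in\cS$. Hence $c|\xi|^2\le H(\xi)\le|\xi|$ on the compact set $\Theta_1$, and
\begin{equation}\label{eq:incl}
t^{-1}\bB\subseteq\Theta_t\subseteq Ct^{-1/2}\bB,\qquad(\log t)\bB\subseteq T_t\subseteq C\sqrt t\,\bB.
\end{equation}
By convexity, $s\Theta_s$ increases with $s$. This gives $\Psi_+(t)\le(\log t)^d\Psi_-(t)$ for every law. We also fix the constant
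\[
\kappa_*=\min\{q_p(e)\rme^{\ip\xi e-1}:p\in\cS,\ e\in\bV,\ \xi\in\Theta_1\}\in(0,1).
\]

For finite $B\subseteq\Z^d$, let $\rho_\omega(B)$ be the spectral radius of the restriction of $Q_\omega$ to $B$. We use two standard facts about a finite nonnegative matrix with spectral radius $\rho$. It has a nonnegative right eigenvector with eigenvalue $\rho$, and the diagonal entries of its $n$th power are at most $\rho^n$. We always extend eigenvectors by zero. With $B_N=[-N,N]^d\cap\Z^d$, we get
\begin{equation}\label{eq:rho}
\rme^{-R_q(N)}\le\rho_\omega(B_N)^N.
\end{equation}

\subsection{Construction of traps}

\begin{proposition}\label{prop:trap}
For every large $t$ there are an environment $\sigma_t$, taking values in the extreme points of $\cK$, and a function $\phi_t:\Z^d\to[0,1]$ vanishing outside $U_t$, such that $\phi_t(0)\ge\frac12$ and $Q_{\sigma_t}\phi_t\ge\rme^{-1/t}\phi_t$.
\end{proposition}

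\begin{proof}
\step1 We define the environment. Let
\[
g_s(\xi)=\max_{\zeta\in\Theta_s}\big(\ip\xi\zeta-\tfrac12|\zeta|^2\big),\qquad g(\xi)=2|\xi|^2+4\int_1^tg_s(\xi)\,ds.
\]
The function $g_s$ is convex and nonnegative, and equals $\frac12|\xi|^2$ on $\Theta_s$. Its gradient is the Euclidean projection onto $\Theta_s$. Hence $|\nabla g(\xi)|\le4t|\xi|$. Set
\[
u(x)=\max_{\xi\in\R^d}\big(-\ip\xi x-g(\xi)\big),
\]
and let $\xi(x)$ be the maximizer. Then $u\ge u(0)=0$ and $\nabla g(\xi(x))=-x$. Since $\rme^{h_p(\xi)}$ is linear in $p$, we can choose an extreme point $\sigma_t(x)$ of $\cK$ with $h_{\sigma_t(x)}(\xi(x))=H(\xi(x))$. Extreme points of $\cK$ belong to $\cS$.

\step2 We bound the increments of $u$. Fix $x$, and put $\xi=\xi(x)$ and $r=H(\xi)+1/t$. On the ball $\xi+r\bB$ we have $H\le2r$, so this ball lies in $\Theta_s$ whenever $1\le s\le1/(2r)$. Since $1/(2r)\le t$, it follows that $g-|\cdot|^2/r$ is convex on the ball. (If $r>1/2$, the term $2|\cdot|^2$ alone gives this.) Consequently the convex function
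\[
\Gamma(\zeta)=g(\xi+\zeta)-g(\xi)+\ip x\zeta
\]
satisfies $\Gamma(\zeta)\ge|\zeta|^2/r$ for $|\zeta|\le r$. By convexity, $\Gamma(\zeta)\ge|\zeta|$ for $|\zeta|\ge r$. Therefore, for $e\in\bV$,
\[
u(x+e)-u(x)+\ip\xi e=\max_\zeta\big(-\ip\zeta e-\Gamma(\zeta)\big)\le r/4.
\]
By the choice of $\sigma_t(x)$,
\begin{equation}\label{eq:sub}
(Q_{\sigma_t}\rme^{-u})(x)\ge\exp\Big(-u(x)+\tfrac34H(\xi(x))-\tfrac1{4t}\Big).
\end{equation}

\step3 We truncate. If $\xi(x)\in\Theta_t$, then \eqref{eq:incl} gives $u(x)\le|\xi(x)||x|\le4t|\xi(x)|^2\le C_1$ for a constant $C_1$. Let $b=\frac12\rme^{-C_1}$ and $\phi_t=(\rme^{-u}-b)_+$. Then $\phi_t(0)\ge\frac12$, and $Q_{\sigma_t}\phi_t\ge Q_{\sigma_t}\rme^{-u}-b$ because $Q_{\sigma_t}$ is substochastic.

Suppose $\phi_t(x)>0$. If $\xi(x)\notin\Theta_t$, then \eqref{eq:sub} gives $Q_{\sigma_t}\phi_t(x)\ge\phi_t(x)$. If $\xi(x)\in\Theta_t$, then $\rme^{-u(x)}\le2\phi_t(x)$, and \eqref{eq:sub} gives
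\[
Q_{\sigma_t}\phi_t(x)\ge\phi_t(x)-\frac{\rme^{-u(x)}}{4t}\ge\Big(1-\frac1{2t}\Big)\phi_t(x)\ge\rme^{-1/t}\phi_t(x).
\]
Finally, if $\phi_t(x)>0$ and $v$ is a unit vector, then for large $t$
\[
\ip v{-x}\le u(x)+g(v)\le\log(1/b)+2+4\max_{y\in T_t}\ip vy\le5\max_{y\in T_t}\ip vy,
\]
by \eqref{eq:incl}. Thus $x\in U_t$.
\end{proof}

The next lemma turns such a function into a strategy for the walk.

\begin{lemma}\label{lem:strategy}
Let $\lambda\ge0$, and let $\phi:\Z^d\to[0,1]$ vanish outside a finite set $U$ and satisfy $Q_\omega\phi\ge\rme^{-\lambda}\phi$. Suppose $\phi(z)\ge\frac12$ for some $z$ with $|z|_1$ even. If $n$ is even and $\max_{x\in U}|x|_1\le n\le N/2$, then
\[
P_{0,\omega}(X_j\in U\text{ for }n\le j\le N-n,\ X_N=0)\ge\tfrac12\kappa_*^{2n}\rme^{-NI(0)-\lambda N}.
\]
\end{lemma}

\begin{proof}
Iterating the inequality for $\phi$ shows that the paths of length $N-2n$ that start at $z$ and stay in $U$ have total $Q_\omega$-weight at least $\frac12\rme^{-\lambda N}$. Both ends of such a path can be joined to $0$ in exactly $n$ steps, and each step has weight at least $\kappa_*$.
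\end{proof}

\subsection{The size of an arbitrary trap}

By John's theorem \cite{J48}, the ellipsoid $\xi_t+M_t\bB$ of maximal volume in $\Theta_t$ is unique and satisfies
\begin{equation}\label{eq:john}
\xi_t+M_t\bB\subseteq\Theta_t\subseteq\xi_t+dM_t\bB.
\end{equation}
Here $M_t$ is symmetric and positive definite. By \eqref{eq:incl}, its eigenvalues satisfy
\[
1/(dt)\le a_1(t)\le\dots\le a_d(t)\le C/\sqrt t.
\]

Let $W=\lfloor\log t/(8\log(1/\kappa_*))\rfloor$. Call a site $x$ \emph{clear} if $\omega(y)\in\cS_t$ whenever $|y-x|_1\le W$. Let $\cT_{t,\delta}$ be the set of sites $x$ such that the ball $x+2dt\bB$ contains at least $\delta\Psi_-(t)/W^d$ clear sites at mutual distances greater than $2W$.

\begin{proposition}\label{prop:size}
For every $\beta\ge1$ there is $\delta=\delta(\beta)>0$ such that the following holds for all large $t$, uniformly in $\omega$. Let $\phi\ge0$ be finitely supported and not identically zero, with $Q_\omega\phi\ge\rme^{-\beta/t}\phi$. Then every maximizer of $\phi(x)\rme^{-\ip{\xi_t}x}$ belongs to $\cT_{t,\delta}$. Moreover,
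\begin{equation}\label{eq:diam}
ta_d(t)\le C\beta\,(\operatorname{diam}\operatorname{supp}\phi+2).
\end{equation}
\end{proposition}

\begin{proof}
Translate so that the given maximizer is $0$, and write $M=M_t$. For $\xi\in\Theta_t$ define
\[
Q^\xi(y,y+e)=q_{\omega(y)}(e)\rme^{\ip\xi e-1/t},\qquad w_y(\xi)=1/t-h_{\omega(y)}(\xi).
\]
The function $w_y$ is concave and nonnegative on $\Theta_t$. The entries $Q^\xi(y,y+e)$ are at least $\kappa_*$, and their sum over $e$ is $\rme^{-w_y(\xi)}\le1$.

\step1 We define contact points. Let
\[
\psi(x)=\ip{\xi_t}x+\tfrac12\sqrt{1+|Mx|^2},\qquad f=\log\phi-\psi,
\]
with $\log0=-\infty$. Then $\nabla\psi\in\xi_t+\frac12M\bB$ everywhere, and the Hessian of $\psi$ has norm at most $C/t$. For $\eta\in\frac14M\bB$, let $x_\eta\in\Z^d$ be a maximizer of $f-\ip\eta\cdot$. Comparing with the value at $0$ gives
\[
\tfrac14|Mx_\eta|\le\tfrac12\sqrt{1+|Mx_\eta|^2}+\ip\eta{x_\eta}\le\tfrac12.
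\]
Hence $|x_\eta|\le2dt$.

\step2 We show that $x=x_\eta$ is clear. Put $\xi=\eta+\nabla\psi(x)\in\xi_t+\frac34M\bB$. By maximality,
\[
\phi(y)\le\phi(x)\exp\big(\ip\xi{y-x}+C|y-x|^2/t\big)\qquad\text{for all }y.
\]
With $j=W+1$, it follows that
\[
\rme^{-\beta j/t}\phi(x)\le Q_\omega^j\phi(x)\le\phi(x)\,\rme^{Cj^2/t}\,\big((Q^\xi)^j1\big)(x).
\]
So the $Q^\xi$-walk started at $x$ is killed within $j$ steps with probability at most $C\beta j^2/t$. If $|y-x|_1\le W$, this probability is at least $\kappa_*^W(1-\rme^{-w_y(\xi)})$. As $\kappa_*^W\ge t^{-1/8}$, we get $w_y(\xi)\le C\beta t^{-7/8}(\log t)^2$ for large $t$.

Now let $\zeta\in\Theta_t$. By \eqref{eq:john}, the point $\zeta'=\xi-(\zeta-\xi)/(4d+4)$ lies in $\Theta_t$, and $\xi=(\zeta+(4d+4)\zeta')/(4d+5)$. Concavity and nonnegativity give
\[
w_y(\zeta)\le(4d+5)w_y(\xi)\le t^{-3/4}
\]
for large $t$. Thus $\omega(y)\in\cS_t$.

\step3 We show that distant slopes have distant contact points:
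\begin{equation}\label{eq:lip}
t|\eta-\eta'|\le C\beta\,(|x_\eta-x_{\eta'}|+2)\qquad\text{for }\eta,\eta'\in\tfrac14M\bB.
\end{equation}
Write $\eta=\bar\eta+\tau v$ and $\eta'=\bar\eta-\tau v$, with $|v|=1$ and $\tau>0$. Put $F=f-\ip{\bar\eta}\cdot$, $s=\ip v{x_\eta}$ and $s'=\ip v{x_{\eta'}}$. For all $y\in\Z^d$,
\begin{equation}\label{eq:two}
F(y)\le F(x_\eta)+\tau(\ip vy-s),\qquad F(y)\le F(x_{\eta'})-\tau(\ip vy-s').
\end{equation}
Taking $y=x_{\eta'}$ in the first inequality and $y=x_\eta$ in the second shows that $s\le s'$.

Let $G$ be a $C^1$ function on $\R$ with $G'=-\tau$ on $(-\infty,s-1]$, with $G'=\tau$ on $[s'+1,\infty)$, and with constant second derivative $b=2\tau/(s'-s+2)$ in between. Consider $F(y)+G(\ip vy)$. By \eqref{eq:two} and $|G'|\le\tau$, its value at any $y$ with $\ip vy<s$ is at most its value at $x_\eta$. Likewise, its value at any $y$ with $\ip vy>s'$ is at most its value at $x_{\eta'}$. So it has a maximizer $z\in\Z^d$ with $\ip vz\in[s,s']$, and $\phi(z)>0$.

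Set $\xi=\bar\eta-G'(\ip vz)v+\nabla\psi(z)$. The vector $\xi-\nabla\psi(z)$ lies on the segment from $\eta$ to $\eta'$, so $\xi\in\Theta_t$. Since $G$ is quadratic within distance $1$ of $\ip vz$, maximality gives
\[
\phi(z+e)\le\phi(z)\exp\big(\ip\xi e+C/t-\tfrac b2\ip ve^2\big),\qquad e\in\bV.
\]
Some $e\in\bV$ has $\ip ve^2\ge1/d$. Multiplying by $q_{\omega(z)}(e)$ and summing, we find
\[
\rme^{-\beta/t}\le\rme^{C/t}\sum_eQ^\xi(z,z+e)\rme^{-b\ip ve^2/2}\le\rme^{C/t}\big(1-\kappa_*(1-\rme^{-b/(2d)})\big).
\]
As $b\le\tau\le C$, this implies $b\le C\beta/t$. Since $|\eta-\eta'|=b(s'-s+2)$, we obtain \eqref{eq:lip}. Applying \eqref{eq:lip} to the two ends of the longest axis of $\frac14M\bB$ gives \eqref{eq:diam}.

\step4 We count contact points. Take a cubic grid through $0$, aligned with the axes of $M$, with mesh $C_2\beta W/t$. If the constant $C_2$ is large, then by \eqref{eq:lip} distinct grid points $\eta\in\frac14M\bB$ have contact points at distance greater than $2W$. The number of these grid points is at least $c\beta^{-d}\prod_i(1+ta_i(t)/W)$. On the other hand, \eqref{eq:john} gives
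\begin{equation}\label{eq:psi}
\Psi_-(t)\asymp\prod_{i=1}^d(ta_i(t)+\log t).
\end{equation}
So there are at least $c\beta^{-d}\Psi_-(t)/W^d$ such contact points. By Steps 1 and 2, they are clear and lie in $2dt\bB$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Part (iii) of Theorem \ref{thm:general} (upper bounds)}

We first show that under (H0) there is an affine function $f$, nonnegative and not identically zero on $\cS$, with
\begin{equation}\label{eq:f}
\cS_t\subseteq\{f\le2t^{-1/4}\}.
\end{equation}
If $h_p(0)<0$ for some $p\in\cS$, take $f(p)=1-\rme^{h_p(0)}$. Otherwise $\nabla h_p(0)=\sum_eq_p(e)e$ for all $p\in\cS$, and $0$ is on the relative boundary of $\cD$. Then for some unit vector $v$, the function $f(p)=-\sum_eq_p(e)\ip ve$ is nonnegative and not identically zero on $\cS$. Taylor's formula gives
\[
h_p(v/\sqrt t)\le-f(p)/\sqrt t+1/(2t),\qquad p\in\cS.
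\]
Hence $v/\sqrt t\in\Theta_t$, and \eqref{eq:f} follows.

In particular, $|\log\mu(\cS_t)|\ge c$ for large $t$. Let $J=\lceil\delta\Psi_-(t)/W^d\rceil$. Sites at mutual distances greater than $2W$ are clear independently of each other, so for large $t$
\begin{equation}\label{eq:rare}
\bP(0\in\cT_{t,\delta})\le(Ct)^{dJ}\mu(\cS_t)^{cJW^d}\le\rme^{-c\delta\Phi_-(t)}.
\end{equation}
The last inequality uses $d\ge2$, which makes $W^d$ much larger than $\log t$.

Take $\delta=\delta(1)$. If $\cT_{t,\delta}\cap B_N=\emptyset$, then Proposition~\ref{prop:size}, applied to a principal eigenvector, shows that $\rho_\omega(B_N)<\rme^{-1/t}$. Then $R_q(N)\ge N/t$ by \eqref{eq:rho}. The complementary event has probability at most $(2N+1)^d\rme^{-c\Phi_-(t)}$. The annealed bound follows from \eqref{eq:tilt}. The quenched bound follows from the Borel--Cantelli lemma if $C_0$ is large. \qed

\subsection{Parts (i) and (ii) of Theorem \ref{thm:general} (lower bounds)}

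Let $r_t=\max_{x\in U_t}|x|_1$. For large $t$, the convex body $T_t$ contains $\bB$. Hence $\#U_t\le C\Psi_+(t)$ and $r_t\le C\Psi_+(t)$. Also $r_t\le C\sqrt t$ by \eqref{eq:incl}. In particular,
\[
\bP(G_{t,z})\ge\rme^{-C\Phi_+(t)}.
\]
On $G_{t,z}$ we have $\omega(z+x,e)\ge(1-1/(\kappa t))\sigma_t(x,e)$ for $x\in U_t$. So if $|z|_1$ is even, Lemma~\ref{lem:strategy} applies to $\phi_t(\cdot-z)$ with $\lambda=C/t$. Taking $z=0$ and $n=2r_t$ gives the annealed bound in (ii).

Suppose now that $\Phi_+(t)\le c_0\log N$ with $c_0$ small. Then $\bP(G_{t,z})\ge N^{-1/4}$ and $r_t\le C\log N$. Also $t\le\sqrt N$, because $\log t\le C\Psi_+(t)$. Let $z$ run over the integer multiples of $4r_te_1$ with $|z|_1\le\sqrt N$. This gives at least $c\sqrt N/\log N$ independent events $G_{t,z}$. By the Borel--Cantelli lemma, almost surely one of them occurs for every large $N$. Lemma~\ref{lem:strategy} with $n=2\lfloor\sqrt N\rfloor\le2N/t$ completes the proof of (ii).

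For (i), recall that a walk in an elliptic periodic environment satisfies a large deviation principle (see \cite[Section 2]{DRSZ24}). By \eqref{eq:incl}, we have $U_t\subseteq(-L/2,L/2)^d$ for $t=cL^2$. If $k=d$, then $0$ is interior to $\cD$, so $H(\xi)\ge c|\xi|$ and $T_t\subseteq C(\log t)\bB$. In that case we may take $t=\rme^{cL}$.

Extend the restriction of $\sigma_t$ to $U_t$ to an $L$-periodic $\cS$-valued environment $\omega$. Lemma~\ref{lem:strategy} and the large deviation upper bound for the closed set $\{0\}$ give $I_L(0)\le I(0)+1/t$. Conversely, tilting gives $P_{0,\omega}(|X_N|<\varepsilon N)\le\rme^{-NI(0)+\varepsilon|\theta_*|N}$ for every $\varepsilon>0$. Hence $I_L(0)\ge I(0)$. \qed

\subsection{The shape of the sublevel sets}

We use the following fact \cite{vdD86,vdDM96}. Consider the sets obtained from semialgebraic sets and compact subanalytic sets by finitely many Boolean operations, products and projections. If the graph of a positive function on $[1,\infty)$ is such a set, then the function is asymptotic at infinity to $bs^r$, for some $b>0$ and some rational $r$.

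\begin{lemma}\label{lem:shape}
Suppose $\cK$ is subanalytic. Then $ta_i(t)\asymp t^{\alpha_i}$ for rationals $0\le\alpha_1\le\dots\le\alpha_d\le\frac12$, exactly $k$ of which vanish. With $\alpha=\sum_i\alpha_i$,
\[
\vol(\Theta_t)\asymp t^{\alpha-d},\qquad\Psi_-(t)\asymp t^\alpha(\log t)^k,\qquad\Psi_+(t)\le Ct^\alpha(\log t)^k
\]
for large $t$. If $\cK$ is a polytope, all nonzero $\alpha_i$ equal $\frac12$.
\end{lemma}

\begin{proof}
\step1 The sets $\Theta_s$, $s\ge1$, are defined using only $\cK$, polynomials, and the exponential function on a compact interval. The ellipsoid of maximal volume and its ordered semi-axes are described from $\Theta_s$ by a first-order formula. So the fact above applies to each $a_i$ and gives the exponents $\alpha_i$. The estimates for $\vol(\Theta_t)$ and $\Psi_-$ follow from \eqref{eq:john} and \eqref{eq:psi}, once we know that exactly $k$ exponents vanish.

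\step2 We show that the axes can be taken independent of $s$. The argument is adapted from the proof of the multiplicative ergodic theorem in \cite{R79}. Write $K\approx K'$ if $cK\subseteq K'\subseteq CK$. Let $D_s=s(\Theta_s-\Theta_s)$, so that $D_s\subseteq D_{s'}\subseteq(s'/s)D_s$ for $s\le s'$. Let $\Delta_n=\operatorname{diag}(2^{n\alpha_i})$. By \eqref{eq:john}, there are orthogonal matrices $V_n$ with $D_{2^n}\approx V_n\Delta_n\bB$.

The orthogonal matrices $O_n=V_n^{-1}V_{n+1}$ then satisfy $\|\Delta_n^{-1}O_n^{\pm1}\Delta_n\|\le C$. Therefore
\[
|O_n(i,l)|\le C2^{-n|\alpha_i-\alpha_l|}.
\]
Let $j\le n$. The entries of $\Delta_j^{-1}O_n^{\pm1}\Delta_j$ with $\alpha_i=\alpha_l$ form the block diagonal part of an orthogonal matrix, which has norm at most $1$. The other entries are at most $C2^{-c(n-j)}$ in absolute value. Hence $\|\Delta_j^{-1}O_n^{\pm1}\Delta_j\|\le1+C2^{-c(n-j)}$. Multiplying these bounds gives
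\[
\|\Delta_j^{-1}(V_j^{-1}V_n)^{\pm1}\Delta_j\|\le C\qquad\text{for all }n\ge j.
\]
If $V$ is a subsequential limit of $(V_n)$, it follows that $V\Delta_j\bB\approx V_j\Delta_j\bB$. Thus
\begin{equation}\label{eq:frame}
D_s\approx V\operatorname{diag}(s^{\alpha_i})\bB,\qquad s\ge1.
\end{equation}
Since $\Theta_s\subseteq s^{-1}D_s$, the body $T_t$ lies in a box whose $i$th side is $C\int_1^ts^{\alpha_i-1}ds$. This side is at most $Ct^{\alpha_i}$ if $\alpha_i>0$, and at most $C\log t$ otherwise.

\step3 By \eqref{eq:frame}, the number of vanishing exponents is the dimension of the space of vectors $v$ for which $|\ip v\cdot|$ is bounded on $\bigcup_ss\Theta_s$. We claim that this space is $E$. If $\pm\varepsilon v\in\cD$, then $\varepsilon|\ip v\xi|\le H(\xi)\le1/s$ on $\Theta_s$. Conversely, suppose $|\ip v\xi|\le b/s$ on $\Theta_s$ for all $s\ge1$. Taking $s=1/H(\xi)$ gives $|\ip v\xi|\le bH(\xi)$ near $0$, so $\pm v/b\in\cD$. This proves the claim, and with it the three estimates.

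\step4 Let $\cK$ be a polytope. Then so is $\cD$, and the cone $\mathcal C=\{\xi:\ip\xi y\le0\text{ for all }y\in\cD\}$ spans $E^\perp$. Also $H$ is the maximum of $h_p$ over the finitely many vertices $p$ of $\cK$. For small $\xi\in\mathcal C$, vertices with $h_p(0)<0$ have $h_p(\xi)<0$, and the others have $h_p(\xi)\le|\xi|^2/2$. So $\Theta_s\supseteq\mathcal C\cap s^{-1/2}\bB$ for large $s$. Hence $D_s\supseteq c\sqrt s\,(\bB\cap E^\perp)$, and $d-k$ exponents equal $\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The assertions about $\alpha$ are contained in Lemma~\ref{lem:shape}. Put $\Phi(t)=t^\alpha(\log t)^m$. By that lemma, \eqref{eq:f}, and (H1) or (H2), we have for large $t$
\[
\Phi_+(t)\le C\Phi(t),\qquad\Phi_-(t)\ge c\Phi(t).
\]
Note that $m\ge d\ge2$ if $\alpha=0$.

\smallskip\noindent\emph{Part (i).} Apply Theorem~\ref{thm:general} with $t=(N/(\log N)^m)^{1/(1+\alpha)}$. Then $\Phi(t)\asymp N/t$, and this is much larger than $\log N$. Hence $R_a(N)\asymp N/t$.

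\smallskip\noindent\emph{Part (ii).} Define $t'$ and $t''$ by $\Phi(t')=c'\log N$ and $\Phi(t'')=C'\log N$, with $c'$ small and $C'$ large. By Theorem~\ref{thm:general}, almost surely, for large $N$,
\begin{equation}\label{eq:q}
N/t''\le R_q(N)\le C_3N/t'
\end{equation}
for a constant $C_3$. If $\alpha>0$, both $t'$ and $t''$ have order $(\log N/(\log\log N)^m)^{1/\alpha}$. If $\alpha=0$, both $\log t'$ and $\log t''$ have order $(\log N)^{1/m}$.

\smallskip\noindent\emph{Part (iii).} We may assume $\varepsilon<1$. Let $t=t'=N^{o(1)}$, $\beta=(C_3+2)/\varepsilon$ and $\cT_N=\cT_{t,\delta(\beta)}$. By \eqref{eq:rare}, we have $\bP(0\in\cT_N)\le N^{-\gamma}$ for some $\gamma>0$. Consider the matrix
\[
\widehat Q(x,y)=\exp\big(\tfrac\beta t1_{\{x\notin\cT_N\}}\big)Q_\omega(x,y),\qquad x,y\in B_N,
\]
with spectral radius $\rho$ and a corresponding nonnegative eigenvector $\phi$.

Suppose $\rho>\rme^{1/t}$. Then $Q_\omega\phi\ge\rme^{-\beta/t}\phi$. By Proposition~\ref{prop:size}, a maximizer $x$ of $\phi\,\rme^{-\ip{\xi_t}\cdot}$ lies in $\cT_N$. But then
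\[
\rho\phi(x)=Q_\omega\phi(x)\le\rme^{H(\xi_t)}\phi(x)\le\rme^{1/t}\phi(x),
\]
a contradiction. So $\widehat Q^N(0,0)\le\rme^{N/t}$. By Markov's inequality and \eqref{eq:q}, the conditional probability in (iii) is at most $\exp(R_q(N)+(1-\beta\varepsilon)N/t)\le\rme^{-N/t}$.

\smallskip\noindent\emph{Part (iv).} Since $0<k<d$, we have $0<\alpha\le(d-k)\alpha_d<d\alpha_d$. Let $t=b(\log N)^{1/(d\alpha_d)}$, with $b$ large depending on $\delta$. By \eqref{eq:diam}, every $\ell^1$-ball $B$ of radius $\delta(\log N)^{1/d}$ has $\rho_\omega(B)<\rme^{-1/t}$. Therefore, for large $N$,
\[
\rme^{NI(0)}P_{0,\omega}(F_{N,\delta},\,X_N=0)\le\sum_zQ_\omega^n(0,z)\,\rme^{-(N-2n)/t}\,Q_\omega^n(z,0)\le\rme^{-N/(2t)}.
\]
By (ii), $R_q(N)=N(\log N)^{-1/\alpha+o(1)}=o(N/t)$, and the claim follows. \qed

\subsection{Proof of Theorem \ref{thm:const}}

Here $h_{p_*}(0)=0$ and $\cD=\{\nabla h_{p_*}(0)\}=\{0\}$. So $q_*=q_{p_*}$ is a symmetric probability vector, and $\chi=\lambda_d\prod_iq_*(e_i)^{1/d}$. Let $Q_*$ be the kernel of the $q_*$-walk. After a linear change of variables, the Faber--Krahn inequality reads
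\begin{equation}\label{eq:FK}
\sum_iq_*(e_i)\|\partial_iF\|_2^2\ge\chi\vol(F\ne0)^{-2/d}\|F\|_2^2
\end{equation}
for nonzero compactly supported $F\in H^1(\R^d)$. Equality holds for the principal eigenfunction of a suitable ellipsoid $\mathcal O$ of volume one.

Call $x$ an \emph{obstacle} if $\omega(x)\ne p_*$. Fix $b>0$ such that $h_p(0)\le-2b$ on $\cS\setminus\{p_*\}$.

\begin{lemma}\label{lem:tail}
For every $\varepsilon\in(0,1)$, all large $t$ and all $N$,
\[
\bP\big(\rho_\omega(B_N)\ge\rme^{-1/t}\big)\le(2N+1)^d\exp\big(-(1-\varepsilon)\nu(\chi t)^{d/2}\big).
\]
\end{lemma}

\begin{proof}
On this event there is a finitely supported $\phi\ge0$ with $Q_\omega\phi\ge\rme^{-1/t}\phi$ and $\max\phi=\phi(x_0)=1$ for some $x_0\in B_N$. Fix a small $\delta\in(0,\frac14)$.

\step1 We remove the obstacles by a sup-convolution, a device from the theory of viscosity solutions \cite{CIL92}. Let
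\[
\tilde\phi(x)=\max_y\phi(y)\rme^{-b|x-y|}\in(0,1].
\]
A maximizer $y$ satisfies $\phi(y+e)\le\rme^b\phi(y)$ for all $e\in\bV$. If $y$ were an obstacle, we would get $Q_\omega\phi(y)\le\rme^{-b}\phi(y)$, which is impossible for $t>1/b$. Hence
\[
Q_*\tilde\phi(x)\ge\rme^{-b|x-y|}Q_*\phi(y)=\rme^{-b|x-y|}Q_\omega\phi(y)\ge\rme^{-1/t}\tilde\phi(x).
\]

\step2 Let $Z$ be the connected component of $x_0$ in the finite set $\{\tilde\phi>\delta\}$, and let $Z^+=Z+\{-1,0,1\}^d$. We claim that for large $t$
\begin{equation}\label{eq:Z}
\#Z^+\ge(1-C\delta)(\chi t)^{d/2}.
\end{equation}
We may assume $\#Z\le(\chi t)^{d/2}$. By Step 1, the function $f=(\tilde\phi-\delta)1_Z$ satisfies
\[
Q_*f\ge f-(f+\delta)/t\ge f-1/t.
\]
With $n=\lfloor t/4\rfloor$, this gives $Q_*^nf(x_0)\ge\frac12$. The Cauchy--Schwarz inequality and the bound $Q_*^{2n}(0,0)\le Cn^{-d/2}$ then give $\|f\|_2^2\ge ct^{d/2}$. Writing $\nabla_i$ for the discrete derivatives, we obtain
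\[
\sum_iq_*(e_i)\|\nabla_if\|_2^2=\ip f{f-Q_*f}\le\frac{\|f\|_2^2+\delta\,\#Z}t\le\frac{1+C\delta}t\|f\|_2^2.
\]
The multilinear interpolation $F$ of $f$ satisfies
\[
\|\partial_iF\|_2\le\|\nabla_if\|_2,\qquad\|F\|_2\ge\|f\|_2-\sum_i\|\nabla_if\|_2,\qquad\vol(F\ne0)\le\#Z^+.
\]
Now \eqref{eq:FK} yields \eqref{eq:Z}.

\step3 Let $L_1$ be a large power of $2$, exceeding $1/\delta$ and $b^{-1}\log(1/\delta)$, and let $L_{j+1}=L_j^3$. We claim that, for large $t$, each $x\in Z^+$ lies in a dyadic cube of some side $L_j$ in which the proportion of obstacles is at most $\delta$.

Suppose this fails for $x$. By the definition of $\tilde\phi$, there is $y$ with $\phi(y)>\delta$ and $|x-y|_\infty\le L_1+1$. Run the killed $Q_\omega$-walk from $y$. If it is alive at time $L_j$, it is within $\ell^\infty$-distance $4L_j$ of every site of the dyadic cube of side $L_j$ containing $x$. By the local central limit theorem, a $q_*$-walk started from this position visits an obstacle within $L_j^2+1$ steps with probability at least $c\delta$. The two walks agree up to the first such visit, where the $Q_\omega$-walk is killed with probability at least $1-\rme^{-2b}$. Thus, for every $J$,
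\[
\delta<\phi(y)\le\rme^{L_{J+1}/t}\,(Q_\omega^{L_{J+1}}1)(y)\le\rme^{L_{J+1}/t}(1-c\delta)^J.
\]
This is false if first $J$ and then $t$ are chosen large.

\step4 Choose one such cube for each $x\in Z^+$ and take their union. Dyadic cubes are nested or disjoint, so the proportion of obstacles in the union is at most $\delta$. The union is connected, contains $x_0$, and consists of dyadic cubes of side $L_1$. For given $x_0$, the number of such sets with $v$ sites is at most $C^{v/L_1^d}\le\rme^{C\delta v}$. Each of them contains at most $\delta v$ obstacles with probability at most $\binom v{\lfloor\delta v\rfloor}\rme^{-\nu(1-\delta)v}$. Summing over $x_0\in B_N$ and $v\ge(1-C\delta)(\chi t)^{d/2}$ proves the lemma, provided $\delta$ is small in terms of $\varepsilon$.
\end{proof}

We now bound the remainders from below. Let $\varepsilon\in(0,\frac12)$, and choose $t$ with $(1-2\varepsilon)\nu(\chi t)^{d/2}=d\log N$. The bound in Lemma~\ref{lem:tail} is then summable along powers of $2$. Since $\rho_\omega(B_N)$ increases with $N$ and $\varepsilon$ is arbitrary, \eqref{eq:rho} gives almost surely
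\[
R_q(N)\ge(1-o(1))\,\chi N(\nu/(d\log N))^{2/d}.
\]
For the annealed bound, put $\lambda=-\log\rho_\omega(B_N)\ge0$. By \eqref{eq:rho},
\[
\rme^{-R_a(N)}\le\int_0^\infty N\rme^{-Ns}\,\bP(\lambda\le s)\,ds.
\]
Apply Lemma~\ref{lem:tail} with $t=1/s$ for $s$ below a small constant. The rest of the integral is exponentially small in $N$. Writing $s=\chi v^{-2/d}$, we get
\begin{equation}\label{eq:ann}
R_a(N)\ge(1-o(1))\min_{v>0}\big(\nu v+\chi Nv^{-2/d}\big).
\end{equation}
This minimum is the expression in the theorem.

For the reverse bounds, let $\mathcal O_v=(v^{1/d}\mathcal O)\cap\Z^d$, which has $(1+o(1))v$ sites. Using smooth test functions in the Rayleigh quotient shows that the restriction of $Q_*$ to $\mathcal O_v$ has top eigenvalue at least $\exp(-(\chi+o(1))v^{-2/d})$. Normalize a nonnegative top eigenvector to have maximum $1$, and translate $\mathcal O_v$ so that the maximum is attained at $0$. Lemma~\ref{lem:strategy} then applies on any obstacle-free translate $z+\mathcal O_v$ with $|z|_1$ even.

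In the annealed case, take $z=0$ and the minimizing $v$. The set $\mathcal O_v$ is free of obstacles with probability $\rme^{-(\nu+o(1))v}$, and we may take $n=O(v^{1/d})$. This gives the reverse of \eqref{eq:ann}.

In the quenched case, take $v=(1-\varepsilon)d\nu^{-1}\log N$. Within distance $N^{1-\varepsilon/2}$ of the origin there are $N^{d(1-\varepsilon/2)+o(1)}$ disjoint translates with $|z|_1$ even. Each is free of obstacles with probability $N^{-d(1-\varepsilon)+o(1)}$. By the Borel--Cantelli lemma, almost surely one of them is free for every large $N$. Lemma~\ref{lem:strategy} gives
\[
R_q(N)\le(\chi+o(1))Nv^{-2/d}+CN^{1-\varepsilon/2}.
\]
Letting $\varepsilon\to0$ finishes the proof. \qed

\end{document}
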